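\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hdg}[2]{\mathcal{H}^{#1,#2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Curves of Arbitrary Degree and Genus on Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^4$ be any smooth cubic threefold. We prove that the
Abel-Jacobi map on the space of smooth curves of degree $d$ and genus
$g$ in $X$ dominates the intermediate Jacobian if and only if
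$12g\leq d^2-13$. We also determine all the degrees and genera of
smooth curves on $X$, and of those which span $\PP^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^4$ be a smooth complex cubic threefold, and let
$\Hdg{d}{g}(X)$ be the space of smooth, connected curves of degree $d$
and genus $g$ on $X$. It comes with an Abel-Jacobi map
$u_{d,g}:\Hdg{d}{g}(X)\rightarrow J(X)$ to the intermediate Jacobian.
The two first questions about this map are Halphen's, whether its source
is nonempty, and Jacobi's, whether it reaches a general point of its
target. We answer both, for every $X$ and all $d\geq1$, $g\geq0$:
\begin{align*}
u_{d,g}\text{ is dominant}
 &\iff 12g\leq d^2-13 &&\text{(theorem~\ref{thm-jacobi})},\\
\Hdg{d}{g}(X)\neq\emptyset
 &\iff 6g\leq d^2-3d+6 &&\text{(theorem~\ref{thm-halphen})}.
\end{align*}
We also find the pairs $(d,g)$ which occur for curves spanning $\PP^4$,
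and for each pair the dimension of the image of these curves in $J(X)$
(theorem~\ref{thm-nondeg}).

The case of lines is due to Clemens and Griffiths~\cite{CG}. Harris,
Roth and Starr~\cite{HRS1,HRS2} treated all $d\leq5$ by residuation, and
proved that $u_{d,0}$ is dominant for $d\geq4$. For quintic elliptic
curves see also~\cite{MT,IM}, and for sextic elliptic curves
see~\cite{V}. Genus bounds in large degree are given in~\cite{CCD,DRS}.
Halphen's question for $\PP^3$ was settled by Gruson and
Peskine~\cite{GP}, and we use their theorem on cubic surfaces.
Knutsen~\cite{Kn}, extending work of Mori~\cite{Mo}, found the pairs
$(d,g)$ which occur on \emph{some} smooth intersection of a quadric and
a cubic. Here the cubic is prescribed, the Abel-Jacobi invariant has to
be controlled, and a given curve need not lie on any such surface.

The proof has two parts. In section~\ref{sec-large} we show that a curve
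which spans $\PP^4$ and has $12g>d^2-13$ is residual, in a complete
intersection, to a curve of degree at most $6$ whose Abel-Jacobi
invariant is special. In section~\ref{sec-quadric} we smooth unions of
two hyperplane sections inside $X$. This produces K3 surfaces of Picard
rank $2$ and of every possible discriminant, together with their
Abel-Jacobi invariants. The last two sections draw the conclusions. We
do not address the irreducibility of $\Hdg{d}{g}(X)$ or the geometry of
the fibers of $u_{d,g}$; \emph{dominant} means that some irreducible
component dominates.

\subsection{Notation}

The ground field is $\CC$ unless another is named. The hyperplane class
on $X$, or on a surface mapping to $X$, is $h$. A curve is
\emph{nondegenerate} if it lies in no hyperplane. We put
\[
\Delta(d,g)=d^2-12(g-1).
\]
This number is congruent to $0,1,4$ or $9$ modulo $12$, and the
inequality $12g\leq d^2-13$ says that $\Delta(d,g)\geq25$. For a divisor
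class $L$ on a surface with $h^2=6$ we put $\Delta(L)=(h.L)^2-6L^2$, so
that $\Delta(kL+nh)=k^2\Delta(L)$.

\section{Preliminaries}

We record what is needed about Abel-Jacobi maps, hyperplane sections and
residuation.

\subsection{Abel-Jacobi Maps}

Fix a line $\ell_0\subset X$. For a $1$-cycle $Z$ of degree $d$, let
$u(Z)$ be the Abel-Jacobi invariant of $Z-d\ell_0$. Then
$u:A_1(X)\rightarrow J(X)$ is a homomorphism, and it induces a morphism
on the base of any family of cycles over a smooth variety. By~\cite{CG},
$J(X)$ is an abelian variety of dimension $5$, the lines on $X$ form a
smooth, irreducible surface $F$ which $u$ embeds in $J(X)$, and
$\Theta=u(F)-u(F)$ is an ample divisor.

\begin{lem}\label{lem-hyp}
The values of $u$ on $1$-cycles supported in hyperplane sections of $X$
lie in a countable union of subvarieties of dimension at most $4$.
\end{lem}

\begin{proof}
A hyperplane section $S$ has isolated singularities. So it is rational
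or it is a cone over a smooth plane cubic, and the second case occurs
only over the $3$-dimensional dual variety of $X$. The values of $u$ on
cycles in $S$ come from the Picard group of a resolution of $S$. They
form a countable set in the first case, and lie on countably many curves
in the second. The pairs $(S,Z)$ with $Z$ supported in $S$ are
parametrized by countably many smooth varieties, and the lemma follows
by projecting each of these to $\PP^{4\vee}$.
\end{proof}

\subsection{Smooth Hyperplane Sections}

Let $\widetilde U$ be the connected Galois cover of the space of smooth
hyperplane sections which trivializes the monodromy of the $27$ lines.
For $S\in\widetilde U$ we identify $\Pic(S)$ with a fixed lattice
$\Lambda$. By Lefschetz theory the Galois group acts irreducibly on
$h^\perp\otimes\QQ$. Therefore a saturated, invariant, proper subgroup
of $\Lambda$ which contains $h$ is equal to $\ZZ h$.

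\begin{lem}\label{lem-mono}\
\begin{enumerate}
\item If $D\in\Lambda$ is not a multiple of $h$, the morphism
$\widetilde U\rightarrow J(X)$ given by $u(D)$ is nonconstant. Its image
is dense in $u(F)$ if $D$ is a line, and dense in $\Theta$ if $D$ is a
difference of skew lines.
\item Let $(S,S')\in\widetilde U\times\widetilde U$ be very general and
let $E=S\cap S'$. If $D\in\Pic(S)$ and $D'\in\Pic(S')$ have isomorphic
restrictions to $E$, then both are equal to $nh$ for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
A pair of skew lines in $\Lambda$ defines a morphism
$\widetilde U\rightarrow F\times F$ with finite fibers, which is
therefore dominant. This gives the second assertion of (1). The classes
for which $u(D)$ is constant form a saturated, invariant subgroup which
contains $h$ and no line. This gives the first assertion.

For (2), fix a general plane section $E$ and let $S$ vary in the pencil
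through $E$. The preimage of this pencil in $\widetilde U$ is connected.
The classes $D$ for which $D|_E$ is constant again form a saturated,
invariant subgroup containing $h$. If it contained a line, infinitely
many lines of $X$ would pass through one point of $E$. But the universal
line is an irreducible threefold dominating $X$, so such points form a
set of dimension at most $1$, which $E$ avoids. Hence the subgroup is
$\ZZ h$. Each of the countably many pairs $(D,D')$ other than $(nh,nh)$
thus satisfies $D|_E\cong D'|_E$ only on a nowhere dense subvariety.
\end{proof}

\subsection{Residuation and Lifting}

The \emph{$h$-vector} $(c_0,c_1,\dots)$ of a finite scheme in projective
space is the first difference of its Hilbert function. Equivalently, it
is the Hilbert function of an \emph{Artinian reduction}, the quotient of
the homogeneous coordinate ring by a general linear form. The $h$-vector
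of an arithmetically Cohen-Macaulay curve is that of its general
hyperplane section.

We use the following facts about residuation, for which
see~\cite{DGO} and~\cite[chapter 5]{Mi}. Suppose that $Y$ and $Y'$ are
Cohen-Macaulay and residual to each other in a complete intersection
$Z$. Then $\omega_Y=\mathcal{I}_{Y'/Z}\otimes\omega_Z$, and likewise for
graded canonical modules. If $Y$ is arithmetically Cohen-Macaulay, so is
$Y'$. If $Z$ is finite with $h$-vector $(b_0,\dots,b_m)$, $b_m=1$, then
the $h$-vectors $c,c'$ of $Y,Y'$ satisfy
\begin{equation}\label{eqn-link}
c_n+c'_{m-n}=b_n.
\end{equation}

We also need a consequence of the Socle Lemma of Huneke and Ulrich.

\begin{thm}[{\cite[section 3]{HU}}]\label{thm-hu}
Let $\Gamma$ be a general hyperplane section of an integral projective
curve $C$ in characteristic zero. Let $m$ be the least degree of a
nonzero socle element of the Artinian reduction of $\Gamma$. Then every
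form of degree less than $m$ which vanishes on $\Gamma$ is the
restriction of a form which vanishes on $C$.
\end{thm}

\section{Curves of Large Genus}\label{sec-large}

Throughout this section $C\subset X$ is an integral, nondegenerate curve
of degree $d$ and arithmetic genus $g$, and $\Delta=\Delta(d,g)$. We
follow Castelnuovo's method. The point is to apply it over the field of
definition of the generic hyperplane, where the cubic surface has Picard
rank $1$.

\subsection{The Generic Hyperplane Section}

Let $K$ be the function field of $\PP^{4\vee}$. Let $\Gamma\subset S$ be
the sections of $C\subset X$ by the generic hyperplane, regarded as
schemes over $K$. The universal hyperplane sections are $\PP^3$-bundles
over $C$ and $X$. It follows that $\Gamma$ is integral and that
$\Pic(S)=\ZZ h$. So the homogeneous coordinate ring $A$ of $S$ is
factorial, and the ideal $I\subset A$ of $\Gamma$ is prime.

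Let $G_1\in I$ be a nonzero form of least degree $s$. Then $s\geq2$, and
$G_1$ is irreducible. Let $G_2\in I$ be a form of least degree $t$ which
is not a multiple of $G_1$. Then $G_1,G_2$ is a regular sequence.

Let $c$ be the $h$-vector of $\Gamma$. The geometric points of $\Gamma$
are in uniform position, so by~\cite[chapter III]{ACGH}
\begin{equation}\label{eqn-gp}
c_n\geq3\quad\text{whenever } n\geq1\text{ and }c_{n+1}>0.
\end{equation}
For any $h$-vector put
\[
\delta(c)=\Big(\sum_n c_n\Big)^2-12\sum_n(n-1)c_n.
\]
Let $I^0\subset I$ be the ideal generated by the restrictions of forms
vanishing on $C$, and let $\kappa=\dim_K I/I^0$. The Hilbert function of
$A/I^0$ is the first difference of that of $C$. Summing it up to a large
degree gives $g-1=\sum(n-1)c_n-\kappa$, that is,
\begin{equation}\label{eqn-delta}
\Delta=\delta(c)+12\kappa.
\end{equation}

\subsection{Points on No Quadric}

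\begin{lem}\label{lem-growth}
Let $E$ be a smooth plane cubic over an algebraically closed field, let
$n\geq3$, and let $W\subset H^0(\OO_E(n))$ be a basepoint free subspace
of codimension $e\leq5$. Then the codimension $e'$ of
$H^0(\OO_E(1))\cdot W$ in $H^0(\OO_E(n+1))$ is at most $\max(e-2,1)$.
\end{lem}

\begin{proof}
Define a vector bundle $N$ by
\[
\begin{CD}
0 @>>> \OO_E(-n) @>>> W^\vee\otimes\OO_E @>>> N @>>> 0.
\end{CD}
\]
It has degree $3n$ and rank $r=3n-e-1$, and $H^0(N^\vee)=0$. The dual
sequence gives $e'=h^1(N^\vee(1))=h^0(N(-1))$. Let $N'\subset N$ be the
part of the Harder-Narasimhan filtration with slopes at least $3$, and
let $r'$ be its rank. Then $e'=h^0(N'(-1))$, and we may assume $r'>0$. A
semistable bundle on $E$ has $h^0$ equal to its degree if the degree is
positive, and $h^0$ at most its rank if the degree is zero. Hence
\[
e'\leq\deg N'-2r',\qquad\text{and}\qquad
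e'\leq\max(\deg N'-3,1)\ \text{ if }r'=1.
\]

If $N'=N$ then $r\leq n$, which forces $e=5$ and $n=r=3$. So $e'\leq3$.
Otherwise $Q=N/N'$ is a nonzero, globally generated bundle with
$H^0(Q^\vee)=0$. Thus $\deg Q=h^0(Q)>\rk Q$, and so $\deg N'\leq e+r'$.
The two inequalities now give the result for $r'\geq2$ and for $r'=1$
respectively.
\end{proof}

\begin{prop}\label{prop-s3}
If $s\geq3$ then $\Delta\geq25$.
\end{prop}

\begin{proof}
Over $\overline K$ let $E$ be a general plane section of $S$. Then $c_n$
is the codimension of the image of $I_n$ in $H^0(\OO_E(n))$. For
$3\leq n<t$ this image consists of multiples of $G_1$, so $c_n\geq8$.
For $n\geq t$ it is basepoint free. By lemma~\ref{lem-growth}
and~\eqref{eqn-gp}, if $n\geq3$ and $c_n\leq5$, then $c_{n+1}=0$ or
$c_{n+1}\leq c_n-2$. So the terms with $n\geq3$ and $0<c_n\leq5$ form a
final segment of $c$. This segment is empty, or a single term, or one of
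\begin{equation}\label{eqn-tails}
(3,1),\ (4,1),\ (5,1),\ (4,2),\ (5,2),\ (5,3),\ (5,3,1).
\end{equation}

Put $f_n=\sum_{m>n}c_m$, so that $\sum(n-1)c_n=\sum_{n\geq1}f_n-1$. Since
$c$ begins with $(1,3,6)$, we have $f_1=d-4$ and $f_2=d-10$. Using
\[
\sum_{n\geq3}c_n(f_{n-1}+f_n)=f_2^2,\qquad
\sum_{n\geq3}(f_{n-1}+f_n)=f_2+2\sum_{n\geq3}f_n,
\]
we obtain
\[
\delta(c)=40+\sum_{n\geq3}\big(2c_n+(c_n-6)(f_{n-1}+f_n)\big).
\]
The terms with $c_n\geq6$ are positive. A final segment
$(\alpha,\beta,\gamma)$ with sum $m$ contributes
$m^2+2m-6(\alpha+3\beta+5\gamma)$. For a single term this is at least
$-4$. For the segments~\eqref{eqn-tails} it is
\[
-12,\ -7,\ 0,\ -12,\ -3,\ -4,\ -15.
\]
Thus $\Delta\geq\delta(c)\geq25$.
\end{proof}

\subsection{Points on a Quadric}

\begin{prop}\label{prop-s2}
Suppose that $\Delta\leq24$. Then $C$ lies on an integral quadric
section $T$ of $X$, and it is residual, in a hypersurface section of
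$T$, to an arithmetically Cohen-Macaulay curve $C'$, possibly empty. The
$h$-vector $c'$ of $C'$ and the value of $\Delta$ are as follows.
\[
\begin{array}{c|cccccccc}
c' & 0 & (1) & (1,1) & (1,1,1) & (1,2) & (1,2,1) & (1,2,2) & (1,3,2)\\
\hline
\Delta & 0 & 13 & 16 & 9 & 21 & 16 & 13 & 24
\end{array}
\]
If $\Delta<24$ then $d\geq8$.
\end{prop}

\begin{proof}
By proposition~\ref{prop-s3} we have $s=2$. Let $\Gamma'$ be residual to
$\Gamma$ in the subscheme $G_1=G_2=0$ of $S$. Let $c'$ be its $h$-vector
and $d'=6t-d$ its degree. The $h$-vector $(b_0,\dots,b_{t+2})$ of the
complete intersection is symmetric with sum $6t$, and $c_n=b_n$ for
$n<t$. By~\eqref{eqn-link}, $c'_j=0$ for $j\geq3$ and
\[
\sum(n-1)c_n=3t^2-td'+\sum(j-1)c'_j.
\]
It follows that $\delta(c)=\delta(c')$.

If $c'_1=1$ then $c'_2\leq1$. If $c'_1=2$ then $c'_2\leq2$, because the
irreducible quadric $G_1$ does not vanish on the plane of $\Gamma'$. So
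if $c'_1\leq2$, then $c'$ and $\delta(c')$ form one of the first seven
columns of the table. If $c'=(1,3,e)$ then $\delta(c')=24+(e-2)^2$, and
so $e=2$.

Next we show that $\kappa=0$. By~\eqref{eqn-delta} this is automatic
unless $c'=0$ or $c'=(1,1,1)$. In the first case $I=(G_1,G_2)$, and the
socle of the Artinian reduction of $\Gamma$ is in degree $t+2$. In the
second case, since $S$ contains no line over $K$, the ideal of $\Gamma'$
in $A$ is generated by two linear forms $x,y$. Then $I$ is generated by
$G_1$, $G_2$ and the determinant, of degree $t$, of a matrix expressing
$G_1,G_2$ in terms of $x,y$. The canonical module of $A/I$ is a shift of
$(x,y)/(G_1,G_2)$, which is generated in a single degree. So the socle
is concentrated in the top degree, which is $t+1$. In both cases
theorem~\ref{thm-hu} shows that all the generators of $I$ lie in $I^0$.
(The theorem applies because the dimensions involved are the same for
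the generic hyperplane as for a general one.)

Thus $\Delta=\delta(c')$ and $C$ is arithmetically Cohen-Macaulay. We
may take $G_1$ and $G_2$ to be restrictions of complex forms vanishing
on $C$; this does not change $c'$. The surface $T\subset X$ defined by
$G_1$ is integral, since $X$ is factorial and $C$ is nondegenerate. The
residual $C'$ to $C$ in $T\cap\{G_2=0\}$ has the required properties.

Finally, if $\Delta<24$ then $d=6t-d'\geq7$. Equality would give $t=2$,
$c'=(1,2,2)$ and $c=(1,3,2,1)$, contrary to~\eqref{eqn-gp}.
\end{proof}

\subsection{The Residual Curve}

We write $Z\equiv Z'$ if two $1$-cycles agree in $A_1(X)$ up to a
multiple of the class $h^2$ of a plane section. For instance a plane
conic satisfies $Z\equiv-\ell$, where $\ell$ is the residual line. In
proposition~\ref{prop-s2} we have $C\equiv-C'$. Let $T$ be as in that
proposition.

\begin{lem}\label{lem-special}
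Let $Y\subset T$ be a Cohen-Macaulay curve of degree at most $5$ which
lies in a hyperplane $H$ and has $H^0(\omega_Y)\neq0$. Then $Y$ has
degree $3$, $4$ or $5$, and correspondingly $Y\equiv0$, $Y\equiv\ell$ or
$Y\equiv-\ell$ for a line $\ell$. If $\deg Y\leq4$ then
$\chi(\OO_Y)=0$.
\end{lem}

\begin{proof}
The complete intersection $T\cap H$ has dualizing sheaf $\OO(1)$. If
$Y'$ is residual to $Y$ in it, then
$\omega_Y=\mathcal{I}_{Y'/T\cap H}(1)$. So $Y'$ lies in a plane, and it
is a plane cubic, a conic or a line. In the first two cases
$\chi(\omega_Y)=\chi(\OO_{T\cap H}(1))-\chi(\OO_{Y'}(1))=3-3=0$.
\end{proof}

The last column of the table is handled by residuating in a cubic
scroll, a device taken from~\cite{HRS1}.

\begin{lem}\label{lem-sextic}
Let $C'\subset T$ be an arithmetically Cohen-Macaulay curve with
$h$-vector $(1,3,2)$. Then $C'\equiv Z$ for a cycle $Z$ supported in a
hyperplane.
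\end{lem}

\begin{proof}
The curve $C'$ is nondegenerate of degree $6$, with
$\chi(\OO_{C'})=-1$, $h^0(\omega_{C'})=2$ and $h^0(\omega_{C'}(1))=7$.

\textbf{First case:} Suppose that a nonzero linear form $x$ annihilates
a nonzero section of $\omega_{C'}$. Let $H=\{x=0\}$, and let $Y$ be the
largest Cohen-Macaulay subcurve of $C'\cap H$. The section lies in
$H^0(\omega_Y)$, so lemma~\ref{lem-special} applies to $Y$. The
annihilator of $x$ defines a Cohen-Macaulay curve $Y_2\subset C'$, with
$C'=Y+Y_2$ as cycles and with an exact sequence
\[
\begin{CD}
0 @>>> \OO_{Y_2}(-1) @>>> \OO_{C'} @>>> \OO_{C'\cap H} @>>> 0.
\end{CD}
\]
If $\deg Y=5$, then $C'$ is equivalent to a difference of two lines, and
two lines lie in a hyperplane. If $\deg Y\leq4$, then
$\chi(\OO_{C'\cap H})\geq\chi(\OO_Y)=0$, and the sequence gives
$\chi(\OO_{Y_2})<\deg Y_2$. So $Y_2$ is not a disjoint union of reduced
lines. When $\deg Y_2=2$, its cycle is a plane conic or twice a line,
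and $C'$ is again equivalent to a cycle supported on two lines. When
$\deg Y_2=3$, we have $C'\equiv Y_2$. The cycle $Y_2$ is an irreducible
cubic, or is supported on at most two lines, or is the sum of a plane
conic and a line. Replacing the conic by its residual line, we are done
in each case.

\textbf{Second case:} Suppose that there is no such $x$. Let
$\eta_1,\eta_2$ be a basis of $H^0(\omega_{C'})$. There are three
independent relations $x_i\eta_1+y_i\eta_2=0$ with linear coefficients.
Our hypothesis says that the $2\times3$ matrix with columns $(x_i,y_i)$
is $1$-generic. So its minors define a cubic surface
$\Sigma\subset\PP^4$ which is a smooth scroll or a cone over a twisted
cubic~\cite[section 6B and appendix A2H]{E}.

The minors annihilate $\eta_1$ and $\eta_2$. Hence the largest
Cohen-Macaulay subcurve $Y$ of $C'\cap\Sigma$ has
$h^1(\OO_Y)=h^0(\omega_Y)\geq2$. For a general hyperplane $H$, the
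scheme $Y\cap H$ has length at most $6$ and lies on a twisted cubic. The
restriction sequences give
\[
h^1(\OO_Y)\leq\sum_{n\geq1}h^1(\mathcal{I}_{Y\cap H}(n))
=\max(\deg Y-4,0).
\]
Therefore $Y=C'$. By the Lefschetz theorem $\Sigma\not\subset X$, so
$\Sigma\cap X=C'+R$ with $R$ effective of degree $3$, and $C'\equiv-R$.
We claim that $R$ is supported in a hyperplane.

If $\Sigma$ is a cone, then $R$ is a twisted cubic or a sum of three
lines through the vertex, and the claim holds. If $\Sigma$ is smooth,
let $\sigma$ be the directrix and $\varphi$ a line of the ruling. Write
$C'\sim a\sigma+b\varphi$ with $a+b=6$. By adjunction
$h^0((a-2)\sigma+(b-3)\varphi)=2$, so $(a,b)=(2,4)$. Then
$R\sim\sigma+2\varphi$ is a hyperplane section.
\end{proof}

\begin{defn}\label{def-adm}
A pair $(d,g)$ with $d\geq1$, $g\geq0$ is \emph{admissible} if either
$\Delta(d,g)\geq24$, or else $\Delta(d,g)\in\{0,9,13,16,21\}$ and
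$d\geq8$. We define $\nu(\Delta)$ by
\[
\begin{array}{c|cccc}
\Delta & \ 0,\,9\ & \ 13,\,16\ & \ 21,\,24\ & \ \geq25\\
\hline
\nu(\Delta) & 0 & 2 & 4 & 5
\end{array}
\]
\end{defn}

\begin{thm}\label{thm-upper}
If $X$ contains an integral, nondegenerate curve of degree $d$ and
arithmetic genus $g$, then $(d,g)$ is admissible. The image under $u$ of
the family of all such curves has dimension at most $\nu(\Delta(d,g))$.
\end{thm}

\begin{proof}
We may assume $\Delta\leq24$. Admissibility is then part of
proposition~\ref{prop-s2}, and $C\equiv-C'$. If $\Delta$ is $0$ or $9$,
then $C'$ is empty or a plane section. If $\Delta$ is $13$ or $16$, then
$C'$ is a line, a conic, or a curve of degree $4$ or $5$ as in
lemma~\ref{lem-special}. So $C\equiv\pm\ell$ for a line $\ell$. If
$\Delta=21$, then $C'$ lies in a hyperplane and lemma~\ref{lem-hyp}
applies. If $\Delta=24$, we combine lemma~\ref{lem-sextic} with
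lemma~\ref{lem-hyp}.
\end{proof}

\section{Quadric Sections}\label{sec-quadric}

A smooth quadric section of $X$ is a K3 surface with $h^2=6$. We will
prescribe its Picard lattice by degenerating it to a union of two cubic
surfaces. Computing a Picard group on a reducible limit is an idea of
Griffiths and Harris~\cite{GH}, and our limits are degenerations of
type~II as in~\cite{Fr}.

\subsection{Unions of Two Cubic Surfaces}

Let $B$ be the variety of quadruples $(x,y,q,\tau)$, where $x,y$ are
linear forms, $q$ is a quadratic form and $\tau\in\CC$, subject to the
following open conditions. The hyperplane sections $S=\{x=0\}$ and
$S'=\{y=0\}$ of $X$ are smooth, they meet transversely in a plane cubic
$E$, and $q|_E$ has six distinct zeros $p_1,\dots,p_6$. Let
$B_0\subset B$ be the divisor $\tau=0$.

Consider the $\PP^1$-bundle over $X$ with fiber coordinates $a,b$, where
$b/a$ takes values in $\OO_X(1)$. The equations
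\[
ax=b\tau,\qquad aq=by
\]
define a family of surfaces $\mathcal{T}\rightarrow B$ in this bundle.
It is flat, since all fibers are local complete intersections of the
expected dimension. For $\tau\neq0$ the fiber is the quadric section
$xy=\tau q$. For $\tau=0$ it is
\[
T_0=\widetilde S\cup_E S',
\]
where $\widetilde S$ is the blow-up of $S$ at the $p_j$, with
exceptional curves $e_j$. Away from $E$ the surface $T_0$ is smooth.
Near $E$ we may set $b=1$ and eliminate $y$, and the family is given in
local analytic coordinates by $ax=\tau$. So after shrinking $B$ around
$B_0$, all fibers with $\tau\neq0$ are smooth.

The Mayer-Vietoris sequence shows that $h^1(\OO_{T_0})=0$ and
$h^2(\OO_{T_0})=1$. A line bundle on $T_0$ is a pair of line bundles
$D-\sum n_je_j$ on $\widetilde S$ and $D'$ on $S'$ which agree on $E$.
Thus $\Pic(T_0)$ is the group of triples
$L=(D,D',n)\in\Lambda\oplus\Lambda\oplus\ZZ^6$ such that
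\begin{equation}\label{eqn-match}
\sum n_jp_j\sim D|_E-D'|_E.
\end{equation}
It contains $h=(h,h,0)$ and $\xi=(h,-h,\one)$, where
$\one=(1,\dots,1)$. Comparing degrees in~\eqref{eqn-match} gives
$\sum n_j=h.D-h.D'$. It follows that $\xi.L=0$ for all $L$, and that
\begin{equation}\label{eqn-disc}
\Delta(L)=N(D)+N(D')+6\sum n_j^2-\Big(\sum n_j\Big)^2,
\end{equation}
where $N(D)=2(h.D)^2-6D^2$.

Choose three skew lines $\ell,\ell_1,\ell_2\in\Lambda$ and put
$\rho=\ell_1-\ell_2$. Then $N(\ell)=8$ and $N(\rho)=12$. The orthogonal
complement of $h$ and $\ell$ is the negative definite root lattice
$D_5$. By the four squares theorem it contains a class $r_k$ with
$r_k^2=-2k$ for every $k\geq0$. We take $r_1=\rho$.

Now fix an integer $\Delta$ such that
\begin{equation}\label{eqn-range}
\Delta\equiv0,1,4\text{ or }9\pmod{12},\qquad\Delta\geq9,\qquad
\Delta\neq12.
\end{equation}
We attach to $\Delta$ a triple $L=(D,D',n)$ by the following table, in
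which $k\geq0$.
\[
\begin{array}{c|c|c|l}
\Delta & D & D' & \qquad n\\ \hline
9 & 0 & -h & (1,1,1,0,0,0)\\
13 & 0 & -\ell & (1,0,0,0,0,0)\\
16 & 0 & \ell-h & (1,1,0,0,0,0)\\
21 & 0 & \rho-h & (1,1,1,0,0,0)\\
24 & 0 & \rho & (1,-1,0,0,0,0)\\ \hline
25+12k & \rho & r_k-\ell & (1,0,0,0,0,0)\\
28+12k & \rho & r_k+\ell-h & (1,1,0,0,0,0)\\
33+12k & \rho & r_{k+1}-h & (1,1,1,0,0,0)\\
36+12k & \rho & r_{k+1} & (1,-1,0,0,0,0)
\end{array}
\]
In every row $\sum n_j=h.D-h.D'$, and the right side
of~\eqref{eqn-disc} equals $\Delta$.

\begin{lem}\label{lem-image}
The closure $\Xi$ of the image of the morphism
$\widetilde U\times\widetilde U\rightarrow J(X)$ given by $u(D)+u(D')$
has dimension $\nu(\Delta)$.
\end{lem}

\begin{proof}
For $\Delta\leq24$ this is immediate from lemma~\ref{lem-mono}(1). For
$\Delta\geq25$ we have $D=\rho$, and $D'$ is not a multiple of $h$. By
the same lemma, $\Xi$ is the sum of $\Theta$ and an irreducible variety
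of positive dimension. An ample divisor is invariant under only finitely
many translations, so $\Xi=J(X)$.
\end{proof}

\begin{lem}\label{lem-central}
Let $(S,S')\in\widetilde U\times\widetilde U$ be very general.
\begin{enumerate}
\item For very general $q$, the group $\Pic(T_0)$ is generated by $h$
and $\xi$.
\item There is a $q$, with $(x,y,q,0)\in B_0$, for which $\Pic(T_0)$ is
the group generated by $h$, $\xi$ and $L$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2). The vectors $\one$ and $n$ are part of a basis of $\ZZ^6$.
So the points $(p_1,\dots,p_6)\in E^6$ which satisfy $\sum p_j\sim2h$
and~\eqref{eqn-match} form a variety isomorphic to $E^4$, on which the
class of $\sum m_jp_j$ is nonconstant for every $m\notin\ZZ\one+\ZZ n$.
Choose a point of this variety at which none of these classes lies in
the countable group generated by the restrictions of $\Pic(S)$ and
$\Pic(S')$. If a triple satisfies~\eqref{eqn-match}, we can then make
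its last entry zero by subtracting multiples of $\xi$ and $L$. By
lemma~\ref{lem-mono}(2), what remains is a multiple of $h$.

It remains to see that the $p_j$ are distinct. If $p_i=p_j$, then the
triple $(0,0,m)$ with $m_i=1$, $m_j=-1$ and other entries zero
satisfies~\eqref{eqn-match}. The expression~\eqref{eqn-disc} takes the
value $12$ on it. On a combination of $h$, $\xi$ and $L$ its value is a
square times $\Delta$, so this contradicts~\eqref{eqn-range}. Thus
$\sum p_j$ is a reduced divisor, cut out on $E$ by some quadric $q$.

The proof of (1) is the first paragraph with $L$ omitted.
\end{proof}

\subsection{Smoothing}

By a theorem of Mumford~\cite[section 8.2, theorem 2]{BLR}, the relative
Picard functor of $\mathcal{T}\rightarrow B$ is represented by a scheme
$\mathcal{P}$ locally of finite type over $B$. It has countably many
irreducible components, since every line bundle is a difference of
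effective divisors and these are parametrized by Hilbert schemes. The
invariant $\Delta$ of a line bundle is locally constant on
$\mathcal{P}$.

\begin{lem}\label{lem-deform}
An irreducible component of $\mathcal{P}$ on which this invariant is
nonzero does not lie over $B_0$.
\end{lem}

\begin{proof}
Every fiber of $\mathcal{T}$ has $h^1(\OO)=0$ and $h^2(\OO)=1$. By the
deformation theory of line bundles, each complete local ring of
$\mathcal{P}$ at a closed point is the quotient of the corresponding
ring of $B$ by a principal ideal. So a component lying over $B_0$ would
dominate $B_0$. This contradicts lemma~\ref{lem-central}(1), because the
invariant vanishes on $\ZZ h+\ZZ\xi$.
\end{proof}

\begin{lem}\label{lem-rank}
Let $W\rightarrow B$ be a morphism from a smooth, connected variety,
with image not contained in $B_0$, and let $\mathcal{L}$ be a line
bundle on $\mathcal{T}\times_BW$. Suppose that over some $w_0\in W$ we
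obtain a pair $(T_0,L)$ as in lemma~\ref{lem-central}(2). Then
$\Pic(T_w)=\ZZ h\oplus\ZZ\mathcal{L}_w$ for very general $w\in W$.
\end{lem}

\begin{proof}
Choose an arc $\operatorname{Spec}\CC[[z]]\rightarrow W$ centered at
$w_0$ on which $\tau$ does not vanish identically. Specialization of
Picard groups is injective in a smooth family of K3 surfaces. So it is
enough to show that any line bundle $M$ on the geometric generic fiber
over the arc is a combination of $h$ and $\mathcal{L}$.

After taking a root of $z$, the bundle $M$ is defined over $\CC((z))$.
Along $E$ the total space has the local equation $ax=z^m$ for some
$m\geq1$. Resolving this curve of singularities, we obtain a regular
model whose special fiber is a reduced chain
\[
V_0=\widetilde S,\ V_1,\ \dots,\ V_{m-1},\ V_m=S'.
\]
The middle terms are $\PP^1$-bundles over $E$, glued along sections.
Extend $M$ to this model. The bundle $\OO(V_{i+1})$ has degree $1$ on
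the ruling of $V_i$, and degree $0$ on the ruling of $V_j$ for $j<i$.
Twisting successively by multiples of $V_2,\dots,V_m$, we arrange that
the restriction of $M$ to each middle term is pulled back from $E$.

The restrictions of $M$ to $V_0$ and $V_m$ now agree on $E$. They define
an element $\alpha h+\beta\xi+kL$ of $\Pic(T_0)$. Put
$M'=M-\alpha h-k\mathcal{L}$. We compute intersection numbers on the
special fiber, where the middle terms contribute nothing, and find
$M'^2=\beta^2\xi^2=0$ and $M'.h=\beta\,\xi.h=0$. By the Hodge index
theorem, $M'$ is trivial on the geometric generic fiber.
\end{proof}

\begin{thm}\label{thm-nl}
Let $X$ be any smooth cubic threefold and let $\Delta$
satisfy~\eqref{eqn-range}. Then $X$ has smooth quadric sections $T$ with
$\Pic(T)=\ZZ h\oplus\ZZ L$ and $\Delta(L)=\Delta$. Such pairs $(T,L)$
occur as the very general members of an irreducible family on which the
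image of $u(L)$ has dimension at least $\nu(\Delta)$.
\end{thm}

\begin{proof}
A universal line bundle exists \'etale locally on $\mathcal{P}$. So we
can cover $\mathcal{P}$ by the images of countably many smooth,
connected varieties $W$, each dominating a component of $\mathcal{P}$
and each carrying a line bundle $\mathcal{L}$ on
$\mathcal{T}\times_BW$. Pushing $c_1(\mathcal{L}_w)$ forward to $X$ and
applying $u$ defines a morphism $u_W:W\rightarrow J(X)$.

Lemma~\ref{lem-central}(2) attaches a point of $\mathcal{P}$ to each
very general pair $(S,S')$. Since the curves $e_j$ are contracted in
$X$, the value of $u$ at this point is $u(D)+u(D')$. These values do not
lie in a countable union of proper closed subsets of $\Xi$. Hence there
is a single $W$ whose image contains a set of such points with values
dense in $\Xi$. The closure of $u_W(W)$ then contains $\Xi$, which has
dimension $\nu(\Delta)$ by lemma~\ref{lem-image}. By
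lemma~\ref{lem-deform}, $W$ does not lie over $B_0$, and
lemma~\ref{lem-rank} completes the proof.
\end{proof}

\section{Nondegenerate Curves}

The passage from a Picard lattice to a smooth curve is due to
Mori~\cite{Mo} and Knutsen~\cite{Kn}. We include the short argument in
the case we need.

\begin{lem}\label{lem-k3}
Let $(d,g)$ be admissible. Let $T$ be a smooth quadric section of $X$
with $\Pic(T)=\ZZ h\oplus\ZZ C$, where $h.C=d$ and $C^2=2g-2$. Then
$|C|$ contains a smooth, connected, nondegenerate curve.
\end{lem}

\begin{proof}
Write $\Delta=\Delta(C)=\Delta(d,g)$. Admissibility implies that
$d\geq4$, that $\Delta\geq25$ if $g\leq1$ or $d\leq5$, and that $d\geq6$
if $g\geq2$. By Riemann-Roch, $C$ is effective.

Suppose that $R$ is an irreducible curve with $C.R<0$. Then $R^2=-2$,
and $R$ is a fixed component of $|C|$, so $e=h.R\leq d$. Writing
$R=\alpha h+kC$, we have
\[
e^2+12=k^2\Delta,\qquad k\Delta=de-6\,C.R\geq de+6.
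\]
If $g=0$, such a curve exists because $C^2<0$. Here $\Delta=d^2+12$
forces $e=d$, so $C=R$ is a smooth rational curve. If $g=1$, then
$(kd-e)(kd+e)=12$ gives $kd=4$, whereas $d\geq5$. If $g\geq2$, the
inequality $(e^2+12)\Delta\geq(de+6)^2$ becomes
$\Delta\geq(g-1)e^2+de+3$. Since $\Delta\leq e^2+12$, we get $de\leq9$.
Then $e=1$, $\Delta=13$ and $d=7$, which is not admissible.

So $C$ is nef when $g\geq1$. By Saint-Donat~\cite{SD}, a nef class on a
K3 surface is basepoint free unless there are curves $R,R'$ with
$R^2=-2$, $R'^2=0$ and $R.R'=1$. These would span a unimodular lattice,
and $\Delta\neq1$. Again by~\cite{SD}, the general member of a
primitive, basepoint free class is smooth and connected.

Finally, if the curve lay in a hyperplane, then $h-C$ would be effective
and nonzero, of degree $6-d\leq2$. In that case $\Delta\geq25$, and $T$
would contain a line or a conic $R$. But then $\Delta(R)$ is $13$ or
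$16$, which is not a multiple of $\Delta$.
\end{proof}

\begin{thm}\label{thm-nondeg}
A smooth cubic threefold $X$ contains a smooth, connected, nondegenerate
curve of degree $d$ and genus $g$ if and only if $(d,g)$ is admissible.
The image of these curves under $u_{d,g}$ has dimension exactly
$\nu(\Delta(d,g))$.
\end{thm}

\begin{proof}
Necessity and the upper bound are theorem~\ref{thm-upper}. Suppose that
$(d,g)$ is admissible, and put $\Delta=\Delta(d,g)$. If $\Delta=0$, then
$d=6n$ with $n\geq2$, and we intersect $X$ with a general quadric and a
general hypersurface of degree $n$.

Otherwise $\Delta$ satisfies~\eqref{eqn-range}. Let $(T,L)$ be a very
general member of the family in theorem~\ref{thm-nl}. Since
$(h.L)^2\equiv d^2\pmod{12}$, we have $h.L\equiv\pm d\pmod 6$. So some
class $C=\pm L+nh$ has degree $d$, and $\Delta(C)=\Delta$ gives
$C^2=2g-2$. By lemma~\ref{lem-k3} this class contains a curve of the
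required kind. Its Abel-Jacobi invariant is $\pm u(L)$ plus a constant,
which gives the lower bound.
\end{proof}

\begin{thm}\label{thm-jacobi}
Let $X$ be any smooth cubic threefold, and let $d\geq1$, $g\geq0$. The
Abel-Jacobi map $u_{d,g}:\Hdg{d}{g}(X)\rightarrow J(X)$ is dominant if
and only if $12g\leq d^2-13$.
\end{thm}

\begin{proof}
By lemma~\ref{lem-hyp} the degenerate curves never dominate $J(X)$. By
theorem~\ref{thm-nondeg} the nondegenerate curves do so exactly when
$\Delta(d,g)\geq25$.
\end{proof}

\textbf{Remark:} Because of theorem~\ref{thm-upper}, the answer is the
same if we allow all integral curves of degree $d$ and arithmetic genus
$g$. Equality $12g=d^2-13$ occurs for every $d\geq5$ prime to $6$. The
first instance is that of the quintic elliptic curves studied
in~\cite{MT,IM,HRS2}.

\section{Curves on Cubic Surfaces}

The remaining pairs $(d,g)$ are found on a hyperplane section. The
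classes on a smooth cubic surface which contain smooth, connected curves
are characterized numerically~\cite[exercise V.4.8]{H}. So the next
result holds on every smooth cubic surface.

\begin{thm}[Gruson and Peskine~\cite{GP}]\label{thm-gp}
A smooth cubic surface contains a smooth, connected curve of degree
$d\geq1$ and genus $g$ whenever
\[
\frac{1}{\sqrt3}\,d^{3/2}-d+1<g\leq\frac{d(d-3)}{6}+1.
\]
\end{thm}

\begin{thm}\label{thm-halphen}
Let $X$ be any smooth cubic threefold, and let $d\geq1$, $g\geq0$. Then
$\Hdg{d}{g}(X)$ is nonempty if and only if $g\leq d(d-3)/6+1$.
\end{thm}

\begin{proof}
First we prove the bound. Suppose that $C$ lies in a hyperplane section
$S$, which is a normal surface. On its minimal resolution the canonical
class is $-h-Z$, with $Z$ effective and exceptional. Adjunction and the
Hodge index theorem give $2g-2\leq d^2/3-d$, as required. If $C$ is
nondegenerate, then $(d,g)$ is admissible. For $d\geq6$ the bound
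follows from $\Delta(d,g)\geq0$, and for $d=4,5$ from
$\Delta(d,g)\geq25$.

Conversely, suppose that $(d,g)$ satisfies the bound. By
theorem~\ref{thm-nondeg} we may assume that it is not admissible. Let
$S$ be a smooth hyperplane section. For $d\leq5$ the pairs in question
are $(1,0)$, $(2,0)$, $(3,0)$, $(3,1)$, $(4,1)$ and $(5,2)$. They are
realized on $S$ by a line, a conic, a twisted cubic, a plane section,
and the curves residual to a conic and to a line in a general quadric.

For $d\geq6$, either $(d,g)$ is $(6,4)$ or $(7,4)$, or else
$\Delta=\Delta(d,g)$ is negative or belongs to $\{1,4,12\}$. The first
inequality of theorem~\ref{thm-gp} is equivalent to
\[
\Delta<\big(d-\sqrt{12d}\big)^2.
\]
It holds if $\Delta<0$, and for the pairs $(6,4)$ and $(7,5)$. It also
holds if $\Delta\leq4$ and $d\geq16$, and if $\Delta=12$ and $d\geq24$.
Nine pairs remain. We regard $S$ as $\PP^2$ blown up at six points, and
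write $(a;m_1,\dots,m_6)$ for the class of plane curves of degree $a$
with multiplicities $m_i$.
\[
\begin{array}{c|l||c|l}
(d,g) & \text{class} & (d,g) & \text{class}\\ \hline
(6,3) & (4;1,1,1,1,1,1) & (12,12) & (7;2,2,2,1,1,1)\\
(7,4) & (5;2,2,1,1,1,1) & (13,15) & (8;3,2,2,2,1,1)\\
(8,6) & (6;2,2,2,2,1,1) & (14,17) & (8;2,2,2,2,1,1)\\
(10,9) & (7;3,2,2,2,1,1) & (18,27) & (10;3,3,3,1,1,1)\\
(11,11) & (7;2,2,2,2,1,1) & &
\end{array}
\]
In each case $d=3a-\sum m_i$ and
$g=\binom{a-1}{2}-\sum\binom{m_i}{2}$. Also
$m_1\geq\dots\geq m_6\geq1$ and $a\geq m_1+m_2+m_3$, so the class meets
each of the $27$ lines positively. It is therefore very
ample~\cite[theorem V.4.11]{H}, and its general member is smooth and
connected.
\end{proof}

\end{document}
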